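# Vibrations and localized excitations do not exhaust the ideal glass: Exact results for random pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a randomly pinned Lennard-Jones mixture show that its ideal glass relaxes and has more entropy than its vibrations supply. Both effects have been attributed to localized excitations. We prove stronger statements in the thermodynamic limit, at every positive temperature and every pinned fraction $c<1$, for a class of potentials that contains the simulated one. Any division of the equilibrium measure into states whose internal motion is localized on a length $\lambda$ leaves an entropy per mobile particle of at least a constant times $\min(1,\lambda^{-3})$. No grouping of inherent structures into such states can therefore remove the residual entropy. The collective overlap relaxes no faster than $t^{-3/2}$, and its long-time limit equals the static overlap at $c+0$. If the static overlap jumps, the collective relaxation time diverges on the liquid side of the jump and stays bounded on the glass side.

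---

A cold liquid is commonly described through its potential energy landscape [1]. Configuration space is cut into the basins of local minima, the inherent structures (IS), and the entropy is split into a vibrational part and a configurational part that counts the basins. In an ideal glass the second part should vanish. Stillinger argued that point defects prevent this [2], and Biroli and Monasson stressed that free energy minima, rather than single IS, are what should be counted [3]. One may then ask whether a suitable grouping of IS restores the picture of a solid with no configurational entropy.

Random pinning makes this question accessible. Freezing a fraction $c$ of the particles of an equilibrium configuration leaves the others in equilibrium [4], and is predicted to cause an ideal glass transition at some $c_K$ [5]. Simulations support this [6], although it has been disputed whether the relaxation time diverges there [7]. Ozawa, Ikeda, Miyazaki and Kob [8] studied the glass phase with up to 1200 particles, mainly at $T=0.45$. They found that the collective overlap falls below its vibrational plateau and that $\Delta s=s_{\rm tot}-s_{\rm vib}$ remains positive. They concluded that a glass state is a collection of nearby IS connected by localized excitations. Ikeda and Zamponi have since included such defects in replica theory in high dimensions [9]. These results are numerical or mean-field. Here we treat the three-dimensional particle system rigorously. We show that the relaxation and the excess entropy survive in the thermodynamic limit, and that localized excitations cannot account for all of either.

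We consider a mixture with finitely many species in a periodic box of volume $V=L^3$, with $L$ an even integer. The interaction range is the unit of length, and the pair potentials obey

$$
C_0^{-1}r^{-12}-C_0\le v_{ab}(r)\le C_0r^{-12},\qquad v_{ab}(r)=0\ \text{ for } r\ge1. \tag{1}
$$

This includes the truncated Kob-Andersen mixture [10] used in Ref. [8]. A configuration $X$ is drawn from the grand-canonical measure at any temperature $T=1/\beta>0$ and any positive activities $z_a$. Each particle receives an independent mark, uniform in $[0,1]$. The particles with marks at most $c$ form the pinned set $Y_c$. The mean density is $\rho$, and $\rho_m=(1-c)\rho$.

Each mobile particle attempts, at unit rate, a Metropolis displacement uniform in a cube of side $\delta\le1$. This is the dynamics of Ref. [8] in continuous time. The symbol $\mathbb E$ denotes the combined thermal and disorder average. The positive constants $C$ and $K$ may change from line to line, but never depend on $L$, $c$, $t$ or $\lambda$.

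Let $f$ be the number of particles in a fixed cubic cell $\Omega$ of side at most 1. The dynamic and static overlaps are

$$
Q_c(t)=\mathbb E[f(t)f(0)],\qquad Q^{\rm st}(c)=\mathbb E\big(\mathbb E[f|Y_c]\big)^2 . \tag{2}
$$

Up to normalization these are the usual collective overlaps, with a tent function in place of the step function. The function $Q^{\rm st}$ is bounded and nondecreasing. By Helly's theorem, every sequence $L\to\infty$ has a subsequence along which it converges for all $c$. We take the thermodynamic limit along any such subsequence. Statements about $Q_c(t)$ hold for both its upper and its lower limit.

**Theorem 1.** *Let $0\le c<1$ and $t>0$. In the thermodynamic limit,*

$$
Q_c(t)\ge Q^{\rm st}(c)+K(1-c)(1+t)^{-3/2}. \tag{3}
$$

*If $c_0-\eta\le c\le c_0$ and $c_0+2\eta<1$, with $\eta>0$, then*

$$
Q_c(t)\ge Q^{\rm st}(c_0+\eta)-C\sqrt{t\,\omega(\eta)},\qquad \omega(\eta)=Q^{\rm st}(c_0+2\eta)-Q^{\rm st}(c_0+\eta). \tag{4}
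$$

*For $0<\eta\le1-c$ and every integer $\ell\ge3$,*

$$
Q_c(t)\le Q^{\rm st}(c+\eta)+C(\eta\ell)^{-2/3}+e^{C\ell^{21}}/t. \tag{5}
$$

*Consequently,*

$$
\lim_{t\to\infty}Q_c(t)=Q^{\rm st}(c+0). \tag{6}
$$

All proofs are in the Supplemental Information (SI). Equation (6) says that wherever $Q^{\rm st}$ is continuous, the overlap relaxes all the way to its static value, on time scales that do not grow with $L$. This holds however deep in the glass the system is. Equation (3) says that the relaxation is never exponential. Its slow part comes from density fluctuations of long wavelength.

Suppose now that $Q^{\rm st}$ jumps by $J>0$ at $c_K\in(0,1)$, which is the signature of the ideal glass transition [5,6]. Let $\tau_\epsilon(c)$ be the time at which $Q_c(t)$ comes within $\epsilon$ of $Q^{\rm st}(c)$. For $0<\epsilon<J$ and small $\eta$, Theorem 1 with $c_0=c_K$ gives

$$
\frac{K(J-\epsilon)^2}{\omega(\eta)}\le\tau_\epsilon(c_K-\eta)\le\exp\big(C_\epsilon\,\eta^{-21}\big),
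\qquad \limsup_{c\downarrow c_K}\tau_\epsilon(c)<\infty . \tag{7}
$$

Since $\omega(\eta)\to0$, the collective relaxation time diverges on the liquid side. If $Q^{\rm st}$ has a bounded slope in the glass, it diverges at least as $1/(c_K-c)$. On the glass side it stays bounded, an asymmetry anticipated by Cammarota and Biroli [11]. This answers the question raised in Ref. [7] for the collective overlap under Monte Carlo dynamics: the static jump cannot occur without a dynamic divergence.

We turn to the entropy. A *division into states* is any label $\alpha$ assigned, deterministically or at random, to the pair $(X,Y_c)$. The label may be the IS reached by a quench, a metabasin, or a free energy minimum. The total entropy minus the mean entropy within a state is the conditional mutual information $I(X;\alpha|Y_c)$, and we set

$$
\Sigma=I(X;\alpha|Y_c)/V,\qquad \Delta s=\Sigma/\rho_m . \tag{8}
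$$

If $\alpha$ is the IS, then $\Delta s=s_{\rm tot}-s_{\rm vib}$, with all anharmonic terms included in $s_{\rm vib}$. Let $Q^\alpha$ be the overlap of two configurations in the same state, that is, $\mathbb E(\mathbb E[f|Y_c,\alpha])^2$ averaged over the position of the cell.

With $n_{\bf k}=\sum_ie^{i{\bf k}\cdot{\bf r}_i}$, we call the states *localized on the length $\lambda$* if, for all wave vectors of the box,

$$
V^{-1}\,\mathbb E\,{\rm Var}(n_{\bf k}|Y_c,\alpha)\le\rho_m\lambda^2k^2 . \tag{9}
$$

This holds whenever the displacements within a state have finite variance and summable correlations (SI, Sec. III A). It covers anharmonic vibrations, two-level systems and rearrangements of finite clusters.

**Theorem 2.** *Let $0\le c<1$. For every division into states and every $L\ge4$,*

$$
\Sigma\ge K\int_c^1\big[Q^\alpha-Q^{\rm st}(u)\big]_+^{3/2}\,du, \tag{10}
$$

*where $[x]_+=\max(x,0)$. If the states are localized on a length $\lambda$ independent of $L$, then*

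$$
\liminf_{L\to\infty}\Sigma\ge K\min(1-c,\lambda^{-3}),\qquad\text{and hence}\qquad \liminf_{L\to\infty}\Delta s\ge K\min(1,\lambda^{-3}). \tag{11}
$$

Equation (10) links the two observations of Ref. [8]. At a continuity point of $Q^{\rm st}$, any gap between the overlap within a basin and the static overlap forces an extensive entropy.

Equation (11) goes beyond those observations. Merging nearby IS into larger states lowers $\Delta s$, but cannot bring it to zero while the states remain localized. For comparison, recording the occupation numbers of cubes of side $\lambda$ divides an ideal gas into localized states with $\Sigma=O(\lambda^{-3}\ln\lambda)$. Up to a logarithm and a constant, localizing the ideal glass thus costs at least as much entropy as localizing a gas.

A randomly pinned glass is therefore more than a vibrating solid with localized excitations. Like a crystal with vacancies, it retains density fluctuations on all scales, and any state with zero configurational entropy must contain them.

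These results have limits. We do not prove that the jump at $c_K$ exists; Theorems 1 and 2 hold with or without it. We do not prove that steepest-descent basins satisfy Eq. (9). For them the conclusion is that either their entropy is extensive or the motion inside them is not localized, and both cases exclude a purely vibrational glass. Finally, $K$ is very small at low temperature and is not an estimate of the measured $\Delta s$, and the exponent 21 is not optimized.

---

# Supplemental Information

We use three static facts. They are proved in Sec. II, without reference to the dynamics.

**Lemma 1.** *The energy obeys $U(X)\ge-b_0|X|$ for a constant $b_0$. The number $N_\Gamma$ of particles in a unit cube $\Gamma$ obeys $\mathbb EN_\Gamma^4\le C$. In particular $\rho\le\bar\rho$ for a constant $\bar\rho$.*

**Lemma 2.** *Let $P_0$ and $P_1$ be the probabilities that $\Gamma$ contains zero and one mobile particle, given all pinned particles and all mobile particles outside $\Gamma$. There is $\gamma>0$, independent of $L$ and $c$, such that $P_0P_1\ge\gamma(1-c)$ with probability at least $1/2$.*

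**Lemma 3.** *Let $\Lambda$ be a cube of integer side $3\le\ell\le L/4$. Place a copy of $\Omega$ in each of its unit cubes, with occupation numbers $f_j$. Let $W$ consist of the configuration outside $\Lambda$ and the number of particles of each species inside. Then, for $0<\eta\le1-c$,*

$$
\ell^{-3}\sum_j\mathbb E\big(\mathbb E[f_j|Y_c\cap\Lambda,W]\big)^2\le Q^{\rm st}(c+\eta)+C(\eta\ell)^{-2/3}. \tag{S1}
$$

## I. Dynamics

Particles carry their marks with them, and the dynamics is reversible for the marked Gibbs measure. Write $(g,h)=\mathbb E[\bar gh]$ and let $-H$ be the generator. Then $Q_c(t)=(f,e^{-tH}f)$, and

$$
\mathcal E(g)=(g,Hg)=\frac12\,\mathbb E\sum_{i\ {\rm mobile}}\int\frac{d^3e}{\delta^3}\,\min(1,e^{-\beta\Delta U})\,|g(X^{i,{\bf e}})-g(X)|^2, \tag{S2}
$$

where $X^{i,{\bf e}}$ is $X$ with particle $i$ displaced by ${\bf e}$. We work at finite $L$ and take the limit at the end of each subsection.

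### A. Algebraic tail: proof of Eq. (3)

Put $\tilde n_{\bf k}=n_{\bf k}-\mathbb E[n_{\bf k}|Y_c]$ and $S({\bf k})=\|\tilde n_{\bf k}\|^2/V$. We first show that $S$ has a positive lower bound, a pinned analogue of Ginibre's inequality [12].

Take the $V/8$ unit cubes on a cubic lattice of spacing 2. Condition on the pinned particles and on the mobile particles outside these cubes. The cubes do not interact, so their contents are then independent. The mobile particles of one cube contribute zero to $n_{\bf k}$ with probability $P_0$, and a number of modulus one with probability at least $P_1$. This contribution has variance at least $P_0P_1$. Conditioning lowers the mean variance, so Lemma 2 gives

$$
S({\bf k})\ge\gamma(1-c)/16\qquad\text{for all }{\bf k}. \tag{S3}
$$

From Eq. (S2), $\mathcal E(\tilde n_{\bf k})\le V\rho_m\delta^2k^2/24$. Jensen's inequality for the spectral measure of $H$ gives

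$$
V^{-1}(\tilde n_{\bf k},e^{-tH}\tilde n_{\bf k})\ge S({\bf k})\exp\Big(-\frac{t\,\mathcal E(\tilde n_{\bf k})}{VS({\bf k})}\Big)\ge\frac{\gamma(1-c)}{16}\,e^{-Dk^2t},
$$

with $D=2\bar\rho\delta^2/(3\gamma)$. Let $\hat\Omega$ be the Fourier transform of the indicator of the cell. Since $\mathbb E[f|Y_c]$ is constant in time, translation invariance gives

$$
Q_c(t)-Q^{\rm st}(c)=\frac1{V^2}\sum_{\bf k}|\hat\Omega({\bf k})|^2(\tilde n_{\bf k},e^{-tH}\tilde n_{\bf k})\ge\frac{\gamma(1-c)}{16V}\sum_{\bf k}|\hat\Omega({\bf k})|^2e^{-Dk^2t}.
$$

As $L\to\infty$ the sum becomes an integral. Since $\hat\Omega(0)>0$, Eq. (3) follows.

### B. Slow observables from extra pinning: proof of Eq. (4)

For $c<u<1$, let $g=g(Y_u)=\mathbb E[f|Y_u]$. This observable depends on the few mobile particles with marks in $(c,u]$, and we show that it changes slowly.

Let $dx$ denote integration over position and summation over species with weights $z_a$. Let $dY=\sum_ndx_1\cdots dx_n/n!$, and define

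$$
Z(Y)=\int dM\,(1-u)^{|M|}e^{-\beta U(Y\cup M)}.
$$

Let $Z^f(Y)$ be the same integral with the extra factor $f(Y\cup M)$. Then $g=Z^f/Z$, and $Y_u$ has the law $u^{|Y|}Z(Y)\,dY/\Xi$, where $\Xi$ is the bulk partition function. Hence

$$
\Xi\,Q^{\rm st}(u)=\int dY\,u^{|Y|}\,Z^f(Y)^2/Z(Y).
$$

We differentiate in $u$. All terms are controlled by moments of the particle number, which are finite at finite $L$, so $Q^{\rm st}$ is locally absolutely continuous on $(0,1)$. We have $\partial_uZ(Y)=-\int dx\,Z(Y\cup x)$, and likewise for $Z^f$. Write $g_x=g(Y\cup x)$. The derivative of $u^{|Y|}$ contributes $g_x^2$, and that of $(Z^f)^2/Z$ contributes $g^2-2gg_x$, both under $\int dY\,u^{|Y|}\int dx\,Z(Y\cup x)$. Therefore

$$
\partial_uQ^{\rm st}(u)=\frac1u\,\mathbb E\sum_{x\in Y_u}\big[g(Y_u)-g(Y_u\setminus x)\big]^2 . \tag{S4}
$$

Only moves of particles $x$ with marks in $(c,u]$ change $g$. Such a move leaves $g(Y_u\setminus x)$ unchanged. Subtract this quantity from both terms in Eq. (S2) and use $(a-b)^2\le2a^2+2b^2$. By detailed balance the two resulting terms have equal averages. Bound the acceptance probability by one. Given $Y_u$, each of its particles is mobile with probability $(u-c)/u$, so Eq. (S4) gives

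$$
\mathcal E(g)\le2(u-c)\,\partial_uQ^{\rm st}(u). \tag{S5}
$$

Now $(f,g)=\|g\|^2=Q^{\rm st}(u)$. Also $\|(1-e^{-tH/2})g\|^2\le t\,\mathcal E(g)/2$, because $(1-e^{-x})^2\le x$. Hence

$$
Q_c(t)=\|e^{-tH/2}f\|^2\ge2(e^{-tH/2}f,g)-\|g\|^2\ge Q^{\rm st}(u)-2\|f\|\sqrt{t(u-c)\,\partial_uQ^{\rm st}(u)} .
$$

There is $u\in[c_0+\eta,c_0+2\eta]$ with $\partial_uQ^{\rm st}(u)\le\omega(\eta)/\eta$. For this $u$ we have $u-c\le3\eta$ and $Q^{\rm st}(u)\ge Q^{\rm st}(c_0+\eta)$. Lemma 1 bounds $\|f\|$, and Eq. (4) follows.

### C. Comparison with a cavity: proof of Eq. (5)

As in the work of Montanari and Semerjian [13], we compare the dynamics with that in a frozen cavity. Let $H_\Lambda$ retain only the moves that begin and end in $\Lambda$. Its conserved data are the pinned set, the exterior configuration, and the number of mobile particles of each species in $\Lambda$. Let $n$ be the number of mobile particles in $\Lambda$. Let $\mathcal N$ be the number of all particles in the concentric cube of side $\ell+2$.

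We claim that for fixed conserved data, with $n\ge1$, the spectral gap $G$ of $H_\Lambda$ obeys

$$
G\ge\exp(-C\ell\mathcal N^6). \tag{S6}
$$

Label the mobile particles and write $H_\Lambda=n(1-P)$, where $P$ is one attempted move of a randomly chosen particle. Divide $\Lambda$ into subcubes of side $h=1/\lceil4/\delta\rceil$. From any subcube, all points of the same subcube and of the adjacent ones can be proposed.

Put $r_0=\kappa\mathcal N^{-1/3}$, with the constant $\kappa$ so small that $2\mathcal N$ balls of radius $3r_0$ cover at most half a subcube and $r_0\le h/20$. In one fixed subcube choose targets $y_1,\dots,y_n$. Choose them successively, at distance at least $r_0$ from the faces and at least $3r_0$ from each other and from all immobile particles.

From any initial configuration, consider the following moves.

1. Each particle in turn walks to the fixed subcube in exactly $m_0=3\ell/h$ steps, each to the same or an adjacent subcube. It always lands at least $3r_0$ from all other particles and all targets. At least half of each subcube is available for this.
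2. Each particle $i$ in turn jumps into the ball of radius $r_0$ around $y_i$.

Every landing point is at least $r_0$ from all other particles. By Eq. (1), every move has $\Delta U\le C_0\mathcal N(r_0^{-12}+1)\le C\mathcal N^5$. Each step of the first kind thus has probability at least $e^{-C\mathcal N^5}$. Each step of the second kind has a transition kernel at least $e^{-C\mathcal N^5}$ times the uniform law on the ball. With $m=n(m_0+1)$ we obtain

$$
P^m(X,\cdot)\ge q\,\nu,\qquad q=e^{-C\ell\mathcal N^6},
$$

where $\nu$ is the uniform law on the product of the balls and does not depend on the initial configuration.

Let $\Pi$ be the equilibrium average at fixed conserved data. By Doeblin's argument, $P^{mk}-\Pi$ has $L^\infty$ operator norm at most $2(1-q)^k$. Reversibility gives the same bound in $L^1$, and interpolation gives it in $L^2$. Letting $k\to\infty$ yields $G\ge nq/m$, which proves Eq. (S6).

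By Eq. (S2), $H\ge H_\Lambda$. Since $e^{-x}\le1/(1+x)$ and the inverse reverses operator inequalities,

$$
Q_c(t)\le\big(f_j,(1+tH_\Lambda)^{-1}f_j\big)\le\mathbb E\big(\mathbb E[f_j|Y_c\cap\Lambda,W]\big)^2+\mathbb E\frac{f_j^2}{1+tG}, \tag{S7}
$$

where $G=\infty$ if $n=0$. We used that, given $W$, the marks outside $\Lambda$ say nothing about the interior.

Lemma 1 gives $\mathbb E\mathcal N^4\le C\ell^{12}$, so the event $\mathcal N>\ell^{10/3}$ has probability at most $C\ell^{-4/3}$. By the Cauchy-Schwarz inequality, this event contributes at most $C\ell^{-2/3}$ to the last term of Eq. (S7). Its complement contributes at most $e^{C\ell^{21}}/t$, by Eq. (S6). Averaging over $j$ and applying Lemma 3 proves Eq. (5).

### D. Long-time limit and relaxation time

In Eq. (5), let $t\to\infty$, then $\ell\to\infty$, then $\eta\to0$. This gives $\limsup_{t\to\infty}Q_c(t)\le Q^{\rm st}(c+0)$. In Eq. (4), set $c_0=c$ and let $\eta\to0$ at fixed $t$. A bounded monotone function has a right limit, so $\omega(\eta)\to0$ and $Q_c(t)\ge Q^{\rm st}(c+0)$. This proves Eq. (6).

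For $c=c_K-\eta$, Eq. (4) gives $Q_c(t)-Q^{\rm st}(c)\ge J-C\sqrt{t\omega(\eta)}$, which is the lower bound in Eq. (7). For the upper bound, apply Eq. (5) with $\eta/2$ in place of $\eta$. For small $\eta$ we have $Q^{\rm st}(c_K-\eta/2)-Q^{\rm st}(c_K-\eta)\le\epsilon/2$, so it suffices to take $\ell$ of order $\epsilon^{-3/2}/\eta$.

On the glass side, fix $\eta$ such that $Q^{\rm st}(c_K+2\eta)-Q^{\rm st}(c_K+0)\le\epsilon/2$. Equation (5) then bounds $\tau_\epsilon$ uniformly on $(c_K,c_K+\eta]$.

## II. Thermodynamics

### A. Local estimates: proof of Lemmas 1 and 2

The first estimate is a standard superstability argument [14]. Divide a unit cube containing $N\ge2$ particles into $\lfloor(N/2)^{1/3}\rfloor^3$ equal subcubes. At least $N/2$ pairs share a subcube, so the sum of $r^{-12}$ over pairs is at least $KN^5$. Only equal or neighboring unit cubes interact. Equation (1) therefore gives

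$$
U\ge\sum_\Gamma(KN_\Gamma^5-CN_\Gamma^2)\ge\sum_\Gamma(N_\Gamma^4-b_0N_\Gamma).
$$

Put $z=\sum_az_a$. Since $\Xi\ge1$, we have $\mathbb E\exp(\beta\sum_\Gamma N_\Gamma^4)\le\exp(zVe^{\beta b_0})$. Jensen's inequality and translation invariance prove Lemma 1.

For Lemma 2, count the conditioned particles in $\Gamma$ and its 26 neighbors. By Markov's inequality, with probability at least $1/2$ there are at most $k_0=54\bar\rho$ of them. On this event the partition function of the mobile particles in $\Gamma$ obeys

$$
1/P_0\le\exp\big(ze^{\beta(b_0+C_0k_0)}\big).
$$

At least half of $\Gamma$ lies farther than $K(1+k_0)^{-1/3}$ from all these particles. Inserting one particle there costs at most $C(1+k_0)^5$, so

$$
P_1/P_0\ge\tfrac12(1-c)\,z\,e^{-\beta C(1+k_0)^5}.
$$

The two bounds prove Lemma 2.

### B. Entropy and overlap: proof of Eq. (10)

The next lemma is a particle version of the area theorem of coding theory [15]. It is related to the information identities for Poisson channels [16].

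Let $X'$ be the restriction of $X$ to a region, possibly the whole box, and let $Y_c'$ be its pinned part. Let $\mathcal F_u$ record the particles of $X'$ with marks at most $u$. Let $f_j$ be the occupation numbers of disjoint copies $\Omega_j$ of the cell in the region.

**Lemma 4.** *Suppose that, given $(X',Y'_c)$, the variable $\alpha$ is independent of the marks in the region. Put*

$$
G_j(u)=\mathbb E\big(\mathbb E[f_j|\mathcal F_u,\alpha]\big)^2-\mathbb E\big(\mathbb E[f_j|\mathcal F_u]\big)^2 .
$$

*Then*

$$
\sum_j\int_c^1G_j(u)^{3/2}\,du\le C\,I(X';\alpha|Y'_c). \tag{S8}
$$

*Proof.* Reveal the particles in the order of their marks, and let $R_j(u)$ count those revealed in $\Omega_j$. Let $m_j$ be the expected number of unrevealed particles in $\Omega_j$ given the history before $u$. Let $m_j^\alpha$ be the same expectation given $\alpha$ as well. A hidden particle is revealed at rate $1/(1-u)$. Hence $R_j$ has intensity $m_j/(1-u)$ without knowledge of $\alpha$, and $m_j^\alpha/(1-u)$ with it.

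Put $d_j=m_j^\alpha-m_j$, $b_j=m_j^\alpha+m_j$ and $\vartheta_j=d_j/(2b_j)$, with $0/0=0$. Then $G_j=\mathbb Ed_j^2$ and $|\vartheta_j|\le1/2$. Define

$$
\ln\mathcal M=\sum_j\Big[\int_c^1\vartheta_j\,dR_j-\int_c^1(e^{\vartheta_j}-1)\,m_j\,\frac{du}{1-u}\Big].
$$

Consider the law under which $\alpha$ and the marked configuration are made independent given $Y'_c$. Under this law $\mathcal M$ is the final value of an exponential supermartingale of a counting process [17], so its mean is at most one. The relative entropy of the true law with respect to this one is $I=I(X';\alpha|Y'_c)$. The variational inequality for relative entropy thus gives $I\ge\mathbb E\ln\mathcal M$. Using $e^\vartheta-1\le\vartheta+\vartheta^2$ and $m_j\le b_j$,

$$
I\ge\sum_j\int_c^1\frac{du}{1-u}\,\mathbb E\big[\vartheta_jd_j-\vartheta_j^2m_j\big]\ge\frac14\sum_j\int_c^1du\;\mathbb E\frac{d_j^2}{b_j}.
$$

Hölder's inequality and $|d_j|\le b_j$ give $G_j^{3/2}\le\mathbb E[d_j^2/b_j]\,(\mathbb Eb_j^4)^{1/2}$. Finally, $\mathbb Eb_j^4\le16\,\mathbb Ef_j^4\le C$ by Lemma 1. ∎

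To prove Eq. (10), take $X'=X$ with one cell in each unit cube. Marks carry no information about positions, so $\mathbb E[f_j|\mathcal F_u]=\mathbb E[f_j|Y_u]$. Further conditioning increases the second moment of a conditional expectation. The average of $G_j(u)$ over $j$ and over shifts of the cell array is therefore at least $Q^\alpha-Q^{\rm st}(u)$. Equation (10) follows from Eq. (S8) and Jensen's inequality.

### C. Point-to-set correlations: proof of Lemma 3

This argument adapts to continuum particles an idea that El Alaoui and Montanari used for estimation on amenable graphs [18]. We first show that

$$
I(X_\Lambda;W)\le C\ell^2. \tag{S9}
$$

The particle numbers in $W$ have means at most $\bar\rho\ell^3$, so their entropy is at most $C\ln\ell$. It remains to bound $I(X_\Lambda;X_{\Lambda^c})$.

Let $B$ be the inner boundary layer of $\Lambda$, of width one and volume at most $6\ell^2$. Given $X_B$, the rest of $\Lambda$ is independent of the exterior. Hence

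$$
I(X_\Lambda;X_{\Lambda^c})=I(X_B;X_{\Lambda^c})\le I(X_B;X_{B^c}).
$$

The last quantity is at most the mean relative entropy of the conditional law of $X_B$ with respect to any fixed law. Choose the ideal gas with activities $z_a$. This gives the bound $\mathbb E[-\beta U_B-\ln Z_B]$. Here $U_B$ is the energy of all pairs with a member in $B$, and $Z_B$ is the ideal gas average of $e^{-\beta U_B}$ at fixed $X_{B^c}$. The empty configuration gives $Z_B\ge e^{-z|B|}$. Since $v_{ab}\ge-C_0$, Lemma 1 gives $\mathbb E[-U_B]\le C|B|$. This proves Eq. (S9).

Apply Lemma 4 with $X'=X_\Lambda$, $\alpha=W$ and lower limit $0$. By Eq. (S9) and Jensen's inequality, the average of $G_j(u)$ over $j$ and over $u\in[c,c+\eta]$ is at most $C(\eta\ell)^{-2/3}$. For each such $u$,

$$
\mathbb E\big(\mathbb E[f_j|Y_c\cap\Lambda,W]\big)^2\le\mathbb E\big(\mathbb E[f_j|\mathcal F_u]\big)^2+G_j(u)\le Q^{\rm st}(c+\eta)+G_j(u).
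$$

Averaging over $j$ and $u$ gives Eq. (S1).

## III. Potential energy landscape

### A. Examples of localized states

Suppose that each state has a fixed number of mobile particles, labelled in any convenient way. Let $\sigma_i^2$ be the variance of the position of particle $i$ in the state. Let $\kappa_{ij}$ be the largest correlation coefficient between a function of ${\bf r}_i$ and a function of ${\bf r}_j$. Since ${\rm Var}(e^{i{\bf k}\cdot{\bf r}_i})\le k^2\sigma_i^2$, Eq. (9) holds with

$$
\lambda^2=\frac1{\rho_mV}\,\mathbb E\sum_{ij}\kappa_{ij}\sigma_i\sigma_j .
$$

For example, if clusters of at most $m$ particles rearrange independently, one can take $\lambda^2$ to be $m$ times the mean of $\sigma_i^2$. For a harmonic state whose Hessian eigenvalues are at least $\kappa_0$, the Gaussian Poincaré inequality gives Eq. (9) with $\lambda^2=T/\kappa_0$.

### B. Entropy of localized states: proof of Eq. (11)

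The idea is that a localized state predicts the smoothed particle number in a large block better than equilibrium fluctuations allow. Its label must then carry a finite amount of information about each block.

Put $p=\gamma(1-c)\le1/4$ and

$$
n=\Big\lceil\max\big(20\lambda\sqrt{\bar\rho/\gamma},\ p^{-1/3}\big)\Big\rceil .
$$

Place $\lfloor L/5n\rfloor^3$ cubic blocks of side $4n$ on a grid of spacing $5n$. Let $W_0$ consist of $Y_c$ and the mobile particles outside the blocks. Given $W_0$, the mobile configurations $X_b$ in the blocks are independent. The chain rule then gives

$$
I(X;\alpha|Y_c)\ge I(X;\alpha|W_0)\ge\sum_bI_b,\qquad I_b=I(X_b;\alpha|W_0). \tag{S10}
$$

For one block, let $\varphi$ equal 1 on the central cube of side $2n$ and decrease linearly to 0 at the boundary of the block. Then $\int|\nabla\varphi|^2\le64n$. Define

$$
F=\sum_{i\ {\rm mobile}}\varphi({\bf r}_i),\qquad \Theta=\cos\big[\theta\,(F-\mathbb E[F|Y_c,\alpha])\big],\qquad \theta^2=\frac1{pn^3}\le1 .
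$$

Under the true law,

$$
\mathbb E\Theta\ge1-\theta^2\sigma_b^2/2,\qquad \sigma_b^2=\mathbb E\,{\rm Var}(F|Y_c,\alpha). \tag{S11}
$$

Now consider the law under which $X_b$ and $\alpha$ are made independent given $W_0$. Under it, the mean of $\Theta$ is at most $\mathbb E\,|\mathbb E[e^{i\theta F}|W_0]|$. Further conditioning can only increase this bound.

The central cube contains $n^3$ unit cubes at mutual distance at least one. Condition on everything except their mobile contents. Then $F$ is a constant plus the sum of their independent mobile occupation numbers $M_j$. With $M_j'$ an independent copy, and all averages conditional,

$$
|\mathbb Ee^{i\theta M_j}|^2=\mathbb E\cos[\theta(M_j-M_j')]\le1-2P_0P_1(1-\cos\theta).
$$

Let $w$ be the fraction of these cubes with $P_0P_1\ge p$. Lemma 2 gives $\mathbb Ew\ge1/2$. Since $1-\cos\theta\ge0.45\,\theta^2$, the modulus of the conditional characteristic function of $F$ is at most $e^{-0.45w}\le1-0.36w$. The mean of $\Theta$ under the second law is therefore at most $0.82$.

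The relative entropy between the two laws is $I_b$, and $|\Theta|\le1$. Pinsker's inequality and Eq. (S11) give

$$
I_b\ge\tfrac12\big[0.18-\theta^2\sigma_b^2/2\big]_+^2 . \tag{S12}
$$

Finally, average over all translations of the grid. Parseval's identity and Eq. (9) bound the average of $\sigma_b^2$ by

$$
\rho_m\lambda^2\int|\nabla\varphi|^2\le64\,n\rho_m\lambda^2 .
$$

The average of $\theta^2\sigma_b^2/2$ is thus at most $32\bar\rho\lambda^2/(\gamma n^2)\le0.08$. The right side of Eq. (S12) is convex in $\sigma_b^2$, so the average of $I_b$ is at least $1/200$. Equation (S10) now gives

$$
\liminf_{L\to\infty}\Sigma\ge\frac1{200\,(5n)^3}\ge K\min(1-c,\lambda^{-3}).
$$

Dividing by $\rho_m\le(1-c)\bar\rho$ gives the bound on $\Delta s$ and completes the proof of Eq. (11).
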